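\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.41cm]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bM}{\partial\mathsf{M}}
\newcommand{\SM}{\mathbb{S}\mathsf{M}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\Lop}{\mathsf{L}}
\newcommand{\Pop}{\mathsf{P}}
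\newcommand{\G}{\mathsf{G}}
\newcommand{\n}{\mathtt{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fiber}[2]{{\prec} #1\,|\,#2 {\succ}}
\newcommand{\scalar}[2]{(#1\,|\,#2)}

\begin{document}

\begin{center}
{\Large\bf A DIRECT CONSTRUCTION OF HADAMARD STATES\\[4mm]
FOR DIRAC FIELDS WITH MIT BOUNDARY CONDITIONS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Drago, Ginoux and Murro that Dirac
fields with MIT boundary conditions admit a Hadamard state, provided
singularities propagate along generalized broken bicharacteristics. The state
is given by one formula: a solution is multiplied by a bump function of time
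and projected onto positive frequencies. No deformation of the metric,
M\o ller operator or static reference state is involved. We also show by an
example how the propagation hypothesis has to be understood when
bicharacteristics branch.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical Dirac field on a globally hyperbolic spacetime with timelike
boundary, subject to the reflecting condition of the MIT bag model, is well
understood: the Cauchy problem is well-posed, signals do not outrun light, and
charge is conserved \cite{GrM,GiM}. These facts yield a causal propagator and
an algebra of canonical anticommutation relations, but they do not select a
state. The physically admissible states are the Hadamard states, which are
recognized by the wave front set of their two-point distribution \cite{Ra}.
When there is a boundary one uses the $b$-wave front set instead \cite{Wr}.

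With a boundary, the existence proofs known to us for general backgrounds all
follow the deformation argument of \cite{FNW}. Drago, Ginoux and Murro
\cite{DGM} treat the MIT condition, assuming propagation of singularities.
They develop a theory of weakly hyperbolic systems, identify the spinor
bundles of different metrics, interpolate between boundary conditions, and
transport an ultrastatic ground state by unitary M\o ller operators. For the
Klein--Gordon field, Contini and Strohmaier \cite{CS} deform to an ultrastatic
Dirichlet problem. Their Hadamard condition prescribes the time orientation of
the singularities but not the rays that join them, and they need no
propagation hypothesis. Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ}
deform to a static Robin problem and find the full wave front set in the
interior when all reflections are transversal. Without boundary, deformations
can be avoided by constructing approximate projections or parametrices and
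then correcting them by smoothing operators \cite{GS,FS}.
\medskip

Our purpose is to show that the state can simply be written down. Let $\cH$ be
the Hilbert space of solutions, and let $\chi$ be a real bump function of time
with $\int\chi^2dt=1$. Conservation of charge says that $u\mapsto\chi u$ is an
isometry from $\cH$ into $L^2(\M)$. Let $\Pi_\pm$ be the projections of
$L^2(\M)$ onto positive and negative frequencies in $t$, and put
\begin{equation}\label{eq:Q}
\scalar{u}{Q_\pm v}:=\langle\chi u,\Pi_\pm\,\chi v\rangle_{L^2(\M)},
\qquad u,v\in\cH .
\end{equation}
Then $Q_\pm\geq0$ and $Q_++Q_-=1$, which is all that is needed to define a
quasifree state $\omega$.

\begin{theorem}\label{thm:main}
Let $(\M,g)$ be a globally hyperbolic spin spacetime with timelike boundary,
and impose MIT boundary conditions on its Dirac operator. Assume that
\begin{enumerate}
\item[{\rm(PS)}] for every $u\in\cH$, the set $\WF_b(u)$ is a union of
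maximally extended generalized broken bicharacteristics.
\end{enumerate}
Then the state $\omega$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item $\WF_b(\omega^{(2)})$ is contained in the set prescribed by the Hadamard
condition, Definition~\ref{def:Had}.
\item If the union in {\rm(PS)} is taken over all generalized broken
bicharacteristics that meet $\WF_b(u)$, then $\omega$ is a Hadamard state.
\item However {\rm(PS)} is read, $\omega$ is a Hadamard state as soon as any
state is.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:reading}
Part (ii) is \cite[Theorem 1.1]{DGM}. The hypothesis there can be read in two
ways: a singularity follows \emph{every} ray through it, or \emph{at least
one}. The readings agree when rays do not branch, for instance for the rays of
Melrose and Sj\"ostrand if no null geodesic has contact of infinite order with
the boundary \cite[\S24.3]{Ho}. The first reading is the one needed in
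\cite{DGM}, where an equality of wave front sets is carried from a
neighbourhood of a Cauchy hypersurface to all of $\M$. With the second reading
the statement is false in general: in Example~\ref{ex:pp}, (PS) holds for the
rays used in \cite{Le,Va2,Wr} and no Hadamard state exists. Parts (i) and
(iii) say what survives. We do not decide whether the second reading suffices
for Melrose--Sj\"ostrand rays that branch. By the proof of (iii), that is a
question about the causal propagator alone.
\end{remark}

The proof has two parts. In Section~\ref{sec:classical} we deduce from (PS)
the wave front set of the causal propagator
(Proposition~\ref{prop:G}). This classical step cannot be avoided, because the
existence of a Hadamard state implies it. It is not carried out in \cite{DGM},
where the Hadamard property of the ultrastatic state is asserted for empty
boundary. In Section~\ref{sec:quantum} we check in a few lines that
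\eqref{eq:Q} selects the future-pointing half of that set
(Proposition~\ref{prop:split}). The hypothesis is used only for the given
operator, and no result of \cite{DGM} is used.

We have not seen \eqref{eq:Q} in the literature. Smooth time cutoffs were
used to obtain Hadamard states on static slabs in \cite{BF,FL}, through the
spectral calculus of an operator built from the cutoff. Estimating a two-point
distribution by Cauchy--Schwarz and the anticommutation relations is the
method of \cite{SVW}, taken to the boundary in \cite{CS}.
Lemma~\ref{lem:drift} is a positive commutator estimate for symmetric systems
in the manner of Ivrii \cite{Iv}, and Lemma~\ref{lem:middle} adapts
H\"ormander's composition rule \cite[Theorem 8.2.14]{Ho}.

\subsection*{Notation and conventions}
\begin{itemize}
\item[-] $\M=\RR\times\Sigma$ has dimension $n+1$, metric
$g=-\beta^2dt^2+h(t)$ and boundary $\RR\times\partial\Sigma$; the slices
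$\Sigma_t$ are Cauchy hypersurfaces \cite{AFS}. The outward unit normal is
$\n$, and $J=J^+\cup J^-$.
\item[-] The spinor bundle $\SM$ carries an indefinite Hermitian form
$\fiber{\cdot}{\cdot}$. Clifford multiplication $\gamma(X)$ is symmetric for
it, $\gamma(X)^2=-g(X,X)$, and $\fiber{\cdot}{\gamma(X)\,\cdot}$ is positive
for past-directed timelike $X$. The Dirac operator is $\Dir$.
\item[-] Compact supports may meet $\bM$. A \emph{cutoff} is a smooth, possibly
matrix-valued function with compact support in a chart.
\end{itemize}

\section{Singularities of the causal propagator}\label{sec:classical}

This section is purely classical. After recalling the propagator and the
microlocal notions involved, we prove three lemmas that do not depend on (PS),
and then combine them with (PS).

\subsection{The Dirac operator with MIT boundary conditions}

The MIT condition is $\gamma(\n)u=\pm iu$ on $\bM$, with a fixed sign. If $u$
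and $v$ satisfy it, then $\fiber{u}{\gamma(\n)v}=0$. Put
\[
\Lop:=\gamma(dt^\sharp)^{-1}\Dir,\qquad
\scalar{u}{v}_t:=\int_{\Sigma_t}\fiber{u}{\gamma(-\beta^{-1}\partial_t)v}\,
\mathrm{vol}_{\Sigma_t},\qquad
\langle u,v\rangle:=\int_\RR\scalar{u}{v}_t\,dt .
\]
The last product defines $L^2(\M)$. For smooth, spacelike compactly supported
sections satisfying the MIT condition, the divergence theorem gives
\begin{equation}\label{eq:green}
\tfrac{d}{dt}\scalar{u}{v}_t=\scalar{\Lop u}{v}_t+\scalar{u}{\Lop v}_t .
\end{equation}

\begin{theorem}[\cite{GrM,GiM}]\label{thm:cauchy}
Let $f$ on $\M$ and $u_0$ on $\Sigma_{t_0}$ be smooth, compactly supported
sections vanishing near $\partial\Sigma_{t_0}$. There is a unique smooth $u$
satisfying $\Lop u=f$, $u|_{\Sigma_{t_0}}=u_0$ and the MIT condition. It is
supported in $J(\supp f\cup\supp u_0)$. If $u_0=0$ and $\Sigma_{t_0}$ lies
before, resp.\ after, $\supp f$, then $u=:\G^\pm f$ is supported in
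$J^\pm(\supp f)$.
\end{theorem}

Let $\cH$ be the completion of the smooth, spacelike compactly supported
solutions of $\Lop u=0$ with MIT condition, for the conserved product
$\scalar{\cdot}{\cdot}$. Its elements are weak solutions in
$L^2_{\rm loc}(\M)$. By \eqref{eq:green}, $\G^\pm$ extend to continuous maps
$L^2_c\to L^2_{\rm loc}$, and the causal propagator $\G:=\G^+-\G^-$ maps
$L^2_c$ to $\cH$. It differs from that of $\Dir$ by a smooth invertible
factor. Integrating \eqref{eq:green} for the pair $(\G^+f,u)$ gives
\begin{equation}\label{eq:adj}
\scalar{\G f}{u}=\langle f,u\rangle,\qquad f\in L^2_c,\ u\in\cH .
\end{equation}
Consequently, for every $\theta\in C_c^\infty(\RR)$ with $\int\theta\,dt=1$,
\begin{equation}\label{eq:GG}
\langle f,\G f'\rangle=\scalar{\G f}{\G f'},\qquad \G=\G\,\theta(t)\,\G .
\end{equation}

\subsection{Wave front sets and broken bicharacteristics}

Near a boundary point we use coordinates $(x,z)$, where $x\geq0$ vanishes on
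$\bM$. Near an interior point all coordinates are called $z$, and there is no
$x$. A \emph{covector} at $p$ is an element of $T_p^*\M$ if $p$ is interior,
and of $T_p^*\bM\subset{}^bT_p^*\M$ otherwise. Covectors $q,q'$ have base
points $p,p'$ and $z$-components $\zeta(q),\zeta(q')$. A hat denotes the
Fourier transform in $z$ alone.

Since $\bM$ is non-characteristic, the $b$-wave front set of a solution $u$
consists of covectors in this sense and is described as follows, in any chart
(\cite{Me}, \cite[\S18.3]{Ho}). A covector $q\neq0$ lies outside $\WF_b(u)$ if
and only if $\|\widehat{\phi u}(\zeta)\|_{L^2_x}$ decays rapidly in a cone
about $\zeta(q)$, for all cutoffs $\phi$ supported close enough to $p$.

On $\M\times\M$ we use this description in each factor. Let
$K\colon L^2_c\to L^2_{\rm loc}$ have a kernel that solves the Dirac equation
in both variables, and set
\[
\widehat K_{\phi,\phi'}(\zeta,\zeta')f_0:=
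\big(\phi K(\phi'e^{i\zeta'z}f_0)\big)^{\wedge}(\zeta),\qquad f_0\in L^2_x .
\]
These operators on $L^2_x$ (matrices, if there is no $x$) are uniformly
bounded. A pair $(q,q')\neq0$ lies outside $\WF_b'(K)$ if their norm decays
rapidly in a cone about $(\zeta(q),\zeta(q'))$, for all cutoffs supported
close enough to $p$ and $p'$. As usual, the prime reverses the sign of the
second covector. Chart independence follows, one factor at a time, from the
case of a vector-valued solution. Decay in a boundary chart also rules out
interior covectors with those $z$-components, so $\WF_b'(K)$ is closed. By
compactness:
\begin{enumerate}
\item[(W)] If a closed cone of pairs misses $\WF_b'(K)$ over $(p,p')$, the
decay holds in a conic neighbourhood of it for all cutoffs supported close
enough to $p$ and $p'$.
\end{enumerate}
We write $\cC:=\WF_b'(\G)$. This set is symmetric by \eqref{eq:GG} and lies
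over causally related points. By ellipticity, its nonzero interior covectors
are null.
\medskip

Let $\cN$ be the set of nonzero null covectors, restricted to $T\bM$ at
boundary points. It is the disjoint union of the sets $\cN^\pm$ on which
$\pm q(\partial_t)>0$. Generalized broken bicharacteristics, or \emph{rays},
are continuous curves in $\cN$ which follow null geodesics in the interior,
reflect at transversal points, and may glide along $\bM$. Two definitions are
in use. The \emph{wide} one \cite{Le,Va2,Wr} admits all null geodesics of
$\bM$. The \emph{narrow} one (\cite{MS}, \cite[Definition 24.3.7]{Ho}) forbids
gliding at diffractive points. Either may be used below, since we only need
the following standard properties (\cite[\S24.3]{Ho}, \cite{Le,Va}).
\begin{enumerate}[(R1)]
\item A maximal ray is parametrized by $t\in\RR$ and lies over a causal curve.
Nonzero multiples and concatenations of rays are rays.
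\item Every sequence of maximal rays through a given covector has a
subsequence converging locally uniformly to a ray.
\item If $g=dx^2+g_{\mu\nu}(x,z)dz^\mu dz^\nu$, then along a ray $(z,\zeta)$
obeys, up to parametrization, Hamilton's equations for
$g^{\mu\nu}\zeta_\mu\zeta_\nu$.
\end{enumerate}
We write $q\sim q'$ if $q$ and $q'$ lie on a common ray. Let $\cR$ be the set
of such pairs and $\cR^\pm:=\cR\cap(\cN^\pm\times\cN^\pm)$. Then
$\cR=\cR^+\cup\cR^-$ and $\cR^-=-\cR^+$.

\subsection{Three lemmas on the propagator}

The \emph{adapted chart} at an interior point $p$ consists of normal
coordinates $z$ and the radially parallel orthonormal frame $(e_a)$, with
$e_0$ future-directed. If $p\in\bM$, we take these on $\bM$ and extend them
along the normal geodesics, with $x$ the arclength. In the associated spin
frame $\Lop$ is an invertible multiple of
\[
\Pop:=\gamma(-e_0)\Dir=A\,\partial_x+A^\mu(x,z)\,\partial_\mu+B(x,z),
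\qquad A^0(p)=1,\quad \partial_zA^\mu(p)=0 .
\]
Here $A$ and $A^\mu$ are Hermitian for the constant positive form
$\fiber{\cdot}{\gamma(-e_0)\,\cdot}$, and both $A$ and the MIT subspace are
constant. For compactly supported $v$ satisfying the MIT condition, we
therefore have in $L^2(dx\,dz)$
\begin{equation}\label{eq:energy}
2\operatorname{Re}(v,\Pop v)=(v,B_0v),\qquad B_0:=B+B^*-\partial_\mu A^\mu .
\end{equation}
The first lemma says that, in this chart, frequencies are constant to first
order.

\begin{lemma}\label{lem:drift}
Given $\eps>0$, every point has a neighbourhood $U$ such that, in the chart
adapted to that point, all $(q,q')\in\cC\cup\cR$ over $U\times U$ satisfy
\[
\zeta(q),\,\zeta(q')\neq0,\qquad
|\zeta(q)-\zeta(q')|\leq\eps\,|t(q)-t(q')|\,|\zeta(q)| .
\]
\end{lemma}

\begin{proof}
For causally related points near the centre, $|z^0-z'^0|\leq C|t-t'|$, so we
may replace $t$ by $z^0$. For $\cR$ the claim follows from (R3), because
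$\partial_zg^{\mu\nu}$ vanishes at the centre. For $\cC$ it suffices to prove
the inequality when $\zeta(q)\neq0$: for small $U$ it forces
$\zeta(q')\neq0$, and $\cC$ is symmetric. So let $(z_1,\zeta_1)$ and
$(z_1',\zeta_1')$ satisfy
\[
|\zeta_1|=1,\qquad|\zeta_1-\zeta_1'|>\eps\,|z_1^0-z_1'^0| .
\]
We show that $\widehat{\G^+}$ decays rapidly there. The case of $\G^-$ follows
by reversing time.

Choose a box about the centre on which $A^0\geq\frac12$ and
$\|\partial_\nu A^\mu\zeta_\mu\eta_\nu\|\leq\eps/4$ for $|\zeta|\leq2$,
$|\eta|\leq1$. Then choose $T\leq1/(4\eps)$ and $U\subset\{|z^0|<T/2\}$ so
small that causal curves from $U$ stay well inside the box until $z^0=2T$.
For small $r>0$ the function
\[
\psi(z,\zeta):=\eps(z^0-z_1^0)+\sqrt{|\zeta-\zeta_1|^2+r^2}-2r
\]
is negative at $(z_1,\zeta_1)$ and positive at $(z_1',\zeta_1')$. Moreover
$z^0<T$ and $|\zeta|\leq2$ on $\{\psi\leq0,\ z^0\geq-T\}$. On this set, within
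the box,
\[
S:=\eps A^0-\partial_\nu A^\mu\,\zeta_\mu\,\partial_{\zeta_\nu}\psi\geq\eps/4 .
\]

Let $u$ be $\G^+(\phi'e^{i\zeta'z/\hbar}f_0)$, cut off smoothly between
$z^0=T$ and $z^0=2T$. Here $\phi'$ is supported near $z_1'$, $\zeta'$ is near
$\zeta_1'$, and $f_0$ is smooth with $\|f_0\|\leq1$. All estimates will be
uniform in $\zeta'$ and $f_0$ as $\hbar\to0$. The section $u$ is bounded in
$L^2$. Write $\Op(b)=b(z,-i\hbar\partial_z)$. We tacitly cut symbols off in
$z$ outside a neighbourhood of $\supp u$, which costs $O(\hbar^\infty)$. For
scalar $b(z,\zeta)$, the operator $\Op(b)$ commutes with $A\partial_x$ and
preserves the MIT condition. If $b$ is supported in $\{\psi\leq0\}$, then
$\Op(b)\Pop u=O(\hbar^\infty)$.

Fix $s<0$. Let $a:=e^{m/(\psi-s)}$ where $\psi<s$, and $a:=0$ elsewhere. The
principal symbol of $[\Pop,\Op(a)]$ is $-ma(\psi-s)^{-2}S$. For large $m$,
\[
a^2\big(2m(\psi-s)^{-2}S+B_0\big)=a^2+d^2,\qquad
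d:=\frac{a}{s-\psi}\Big(2mS+(\psi-s)^2(B_0-1)\Big)^{1/2},
\]
where $d$ is smooth and Hermitian. Apply \eqref{eq:energy} to $v=\Op(a)u$. The
symbol calculus gives
\[
\|\Op(a)u\|^2+\|\Op(d)u\|^2\leq C\hbar\,\|\Op(b)u\|^2+O(\hbar^\infty)
\]
for $b\in C_c^\infty(\{\psi<0\})$ equal to $1$ near $\supp a$. Since $a$ is
elliptic on $\{\psi<s\}$ and $s<0$ is arbitrary, a bound
$\Op(b)u=O(\hbar^k)$ for all $b\in C_c^\infty(\{\psi<0\})$ improves itself to
$O(\hbar^{k+1/2})$. Starting from $k=0$, we find that $u$ is $O(\hbar^\infty)$
microlocally near $(z_1,\zeta_1)$. This is the required decay.
\end{proof}

The second lemma allows us to cut a singularity of $\G$ into short pieces. Let
$\cC_0$ be the union of $\cC$ with the zero pairs over causally related points.

\begin{lemma}\label{lem:middle}
Let $(q,q')\in\cC$ and let $I\subset\RR$ be a nonempty open interval. There are
$c\geq0$ and a covector $q_1$, not both zero, such that $t(q_1)\in I$ and both
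$(cq,q_1)$ and $(q_1,cq')$ lie in $\cC_0$.
\end{lemma}

\begin{proof}
Take $\theta$ supported in $I$, and finitely many real cutoffs with
$\sum\phi_j^2=1$ on the compact set $J(\supp\phi')\cap t^{-1}(\supp\theta)$.
By \eqref{eq:GG} and Fourier inversion,
$\widehat\G_{\phi,\phi'}(\zeta,\zeta')$ is a linear combination of the integrals
\[
\int\widehat\G_{\phi,\theta\phi_j}(\zeta,\eta)\,
\widehat\G_{\phi_j,\phi'}(\eta,\zeta')\,d\eta .
\]
Suppose the lemma fails. Fix $p_1\in t^{-1}(I)$ and consider cutoffs supported
near $p,p_1,p'$. If $p_1$ is not causally related to both $p$ and $p'$, one
factor vanishes. Otherwise, on each half-line of the closed cone
$\{(c\zeta(q),\eta,c\zeta(q')):c\geq0\}$, one of the two pairs is nonzero and
outside $\cC$. Near that half-line the corresponding factor decays rapidly in
all three variables, and the other factor is bounded. By compactness, the
integrand decays rapidly for all $\eta$ and all $(\zeta,\zeta')$ in a cone
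about $(\zeta(q),\zeta(q'))$. Choosing the $\phi_j$ subordinate to finitely
many such neighbourhoods of points $p_1$, we get $(q,q')\notin\cC$, a
contradiction.
\end{proof}

The third lemma passes from the kernel to individual solutions, where (PS)
applies.

\begin{lemma}\label{lem:solution}
Let $(q,q')\in\cC$ with $q,q'\neq0$, and let $\delta>0$. There is $u\in\cH$
with $q\in\WF_b(u)$ such that, in the chart adapted to $p'$, every covector of
$\WF_b(u)$ over $\Sigma_{t(q')}$ is based within distance $\delta$ of $p'$ and
has its $z$-component within angle $\delta$ of $\zeta(q')$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed cone of half-angle $\delta/2$ about $\zeta(q')$, and put
\[
Ef:=\G\big(\phi'\,1_Z(-i\partial_z)f\big),\qquad f\in L^2(dx\,dz).
\]
By Lemma~\ref{lem:drift}, the fibre of $\cC$ over $(p',p')$ lies in the
diagonal. So by (W), for cutoffs supported close to $p'$,
$\widehat\G_{\phi,\phi'}(\zeta,\eta)$ decays rapidly when $\eta\in Z$ and
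$\zeta$ makes an angle at least $\delta$ with $\zeta(q')$. Hence
$\widehat{\phi Ef}$ decays rapidly for these $\zeta$. Take $\phi=1$ near $p'$,
and then $\phi'=1$ near $p'$ with so small a support that $\phi=1$ near
$J(\supp\phi')\cap\Sigma_{t(q')}$. Every $u=Ef$ then has the second property.

Suppose that $q\notin\WF_b(Ef)$ for all $f$. Fix cutoffs $\phi_j$, equal to $1$
near $p$, and cones $Z_j$, shrinking to $p$ and to the direction of
$\zeta(q)$. For each $f$, some $\widehat{\phi_jEf}$ decays rapidly on $Z_j$.
By Baire's theorem, one $j$ works for a non-meagre set of $f$. The uniform
boundedness principle then gives
\[
\|\widehat{\phi_jEf}(\zeta)\|\leq C_k|\zeta|^{-k}\|f\|
\qquad\text{for all $f$, all $k$ and all }\zeta\in Z_j .
\]
Take $f=\phi''e^{i\eta z}f_0$, where $\phi''=1$ on $\supp\phi'$ and $\eta$ lies
in a smaller cone than $Z$. Then
$1_Z(-i\partial_z)f=f+O(|\eta|^{-\infty})\|f_0\|$, so
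\[
\widehat\G_{\phi_j,\phi'}(\zeta,\eta)=O(|\zeta|^{-\infty})+O(|\eta|^{-\infty}).
\]
Since $q$ and $q'$ are both nonzero, this contradicts $(q,q')\in\cC$.
\end{proof}

\subsection{The wave front set of the propagator}

\begin{proposition}\label{prop:G}
Assume {\rm(PS)}. Then $\cC\subset\cR$. If {\rm(PS)} is read as in
Theorem~\ref{thm:main}\,{\rm(ii)}, then $\cC=\cR$.
\end{proposition}

\begin{proof}
\emph{Step 1: directions.} Let $(q,q')\in\cC$ with $q,q'\neq0$. By (PS), each
solution of Lemma~\ref{lem:solution} has a maximal ray through $q$ in its wave
front set. Letting $\delta\to0$ and using (R2), we get $q\sim\lambda q'$ for
some $\lambda>0$.

\emph{Step 2: the inclusion.} Let $(q,q')\in\cC$. By symmetry we may assume
$q\neq0$. If $t(q)=t(q')$, then $p=p'$, so $q=q'$ by Lemma~\ref{lem:drift},
and Step~1 applies. Suppose $t(q)>t(q')$; the opposite case is the same.

Fix $\eps>0$ and cover the compact set $J^-(p)\cap J^+(p')$ by neighbourhoods
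from Lemma~\ref{lem:drift}. Choose $\delta\leq1/(8\eps)$ so that any two
causally related points of this set, less than $\delta$ apart in time, lie in
one of them. If $t(q)-t(q')\geq\delta$, apply Lemma~\ref{lem:middle} with
$I=(t(q)-\delta,t(q)-\delta/2)$. Lemma~\ref{lem:drift} forces $c>0$ and
$q_1\neq0$, and we normalize $c=1$. Repeating this with $(q_1,q')$, we obtain
nonzero covectors $q=q_0,q_1,\dots,q_N=q'$ with
\[
(q_{j-1},q_j)\in\cC,\qquad 0<t(q_{j-1})-t(q_j)<\delta .
\]
By Step~1, $q_{j-1}\sim\lambda_jq_j$ with $\lambda_j>0$. Apply
Lemma~\ref{lem:drift} to $(q_{j-1},q_j)\in\cC$ and to
$(q_{j-1},\lambda_jq_j)\in\cR$. This gives
$|\log\lambda_j|\leq4\eps\,(t(q_{j-1})-t(q_j))$. By (R1), therefore,
$q\sim\lambda q'$ with $|\log\lambda|\leq4\eps\,(t(q)-t(q'))$. Letting
$\eps\to0$ and using (R2), we get $q\sim q'$.

\emph{Step 3: $(q,q)\in\cC$ for all $q\in\cN$.} Interior covectors are dense in
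$\cN$ and $\cC$ is closed, so we may assume that $p$ is interior. In the
adapted chart let $k=\zeta(q)$, choose $v\neq0$ with $A^\mu(p)k_\mu v=0$, and
put
\[
w:=\phi(\hbar^{-1/2}z)\,e^{ikz/\hbar}v,\qquad
f:=\hbar^{-3/4}\,\theta\big(\hbar^{-3/4}(t-t(p))\big)\,w ,
\]
where $\phi=1$ near $0$ and $\int\theta=1$. Then $\Lop w=O(\hbar^{-1/2})$
pointwise. Let $u\in\cH$ agree with $w$ on $\Sigma_{t(p)}$, so that
$\|u\|\asymp\hbar^{n/4}$. By \eqref{eq:green},
$\|w-u\|_t\leq C\hbar^{1/4}\|u\|$ for $|t-t(p)|=O(\hbar^{3/4})$. So
\eqref{eq:adj} gives $\scalar{\G f}{u}=(1+o(1))\|u\|^2$, and hence
\[
\langle f,\G f\rangle=\|\G f\|^2\geq C^{-1}\hbar^{n/2}.
\]
On the other hand, $\supp f$ shrinks to $p$, and $\widehat f$ is negligible
outside $|\zeta-k/\hbar|\leq\hbar^{-7/8}$. If $(q,q)$ were not in $\cC$, we
would have $\langle f,\G f\rangle=O(\hbar^\infty)$.

\emph{Step 4: the equality.} Read (PS) as in (ii), and let $\rho,\tilde\rho$ be
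maximal rays through $q'$. By Step~3, Lemma~\ref{lem:solution} applies to
$(\rho(t),\rho(t))$ for any $t$. The wave front set of the resulting solution
contains $\rho$, hence $q'$, hence $\tilde\rho$. As $\delta$ is arbitrary,
$\tilde\rho(t)$ is a positive multiple of $\rho(t)$. The multiple is constant
by (R3), so $\tilde\rho=\rho$.

Now apply Lemma~\ref{lem:middle} to $(q',q')$ and any interval $I$. Since
$\cC\subset\cR$, we may take $c=1$, and $q_1$ lies on the only ray through
$q'$. Thus $(\rho(t),q')\in\cC$ for a dense set of $t$, and for all $t$
because $\cC$ is closed.
\end{proof}

\section{Quantum Dirac fields}\label{sec:quantum}

We now turn \eqref{eq:Q} into a state and read off its singularities from
those of $\G$.

\subsection{The algebra and its quasifree states}

As in \cite{DGM}, the field algebra is Araki's self-dual algebra; we follow
the sign conventions of \cite{Ar}. On $\cH\oplus\overline\cH$ let
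$\Gamma(u\oplus\bar v):=v\oplus\bar u$. The unital $*$-algebra $\fA$ is
generated by elements $\Xi(\psi)$, linear in $\psi\in\cH\oplus\overline\cH$,
with
\[
\Xi(\psi)^*=\Xi(\Gamma\psi),\qquad
\Xi(\psi)^*\Xi(\psi')+\Xi(\psi')\Xi(\psi)^*=\scalar{\psi}{\psi'}\,1 .
\]
Every state $\omega$ determines an operator $Q$ with
\begin{equation}\label{eq:araki}
\omega\big(\Xi(\psi)^*\Xi(\psi')\big)=\scalar{\psi}{Q\psi'},\qquad
0\leq Q\leq1,\qquad Q+\Gamma Q\Gamma=1 .
\end{equation}
Conversely, every such $Q$ comes from a unique quasifree state
\cite[\S3]{Ar}. The two-point distribution $\omega^{(2)}$ is obtained by
inserting $\psi=\G f_1\oplus\overline{\G f_2}$, and likewise for $\psi'$. By
\eqref{eq:adj}, it is the kernel of $Q(\G\oplus\overline\G)$.

\begin{definition}[\cite{DGM}]\label{def:Had}
A state is \emph{Hadamard} if $\WF_b'(\omega^{(2)})=\cR^+$, that is,
\[
\WF_b(\omega^{(2)})=\{(q,-q'):\ q\sim q',\ q\text{ future-pointing}\}.
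\]
\end{definition}

Here future-pointing means $q\in\cN^+$. For the opposite convention, exchange
$Q_+$ and $Q_-$ below.

\subsection{Construction of a Hadamard state}

Identify $\SM$ with $\RR\times\SM|_{\Sigma_0}$ so that all the products
$\scalar{\cdot}{\cdot}_t$ coincide. To do so, transport along the $t$-lines
with any connection preserving the positive fibre metric, and multiply by the
square root of the ratio of the volume densities. The identification need not
respect the boundary condition. Then $L^2(\M)=L^2(\RR;L^2(\Sigma_0))$, and we
set $\Pi_\pm:=1_{\RR_\pm}(-i\partial_t)$.

Fix a real $\chi\in C_c^\infty(\RR)$ with $\int\chi^2dt=1$ and define $Q_\pm$
by \eqref{eq:Q}. These operators are non-negative, and
\[
\scalar{u}{(Q_++Q_-)v}=\int\chi(t)^2\scalar{u}{v}_t\,dt=\scalar{u}{v}.
\]
So $Q:=Q_+\oplus\overline{Q_-}$ satisfies \eqref{eq:araki} and defines a
quasifree state $\omega$. Its two-point distribution is the kernel of
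$\Lambda_+\oplus\overline{\Lambda_-}$, where $\Lambda_\pm:=Q_\pm\G$ satisfy
\begin{equation}\label{eq:Lambda}
\langle f,\Lambda_\pm f'\rangle=
\langle\Pi_\pm\chi\G f,\ \Pi_\pm\chi\G f'\rangle,\qquad
\Lambda_++\Lambda_-=\G .
\end{equation}

\begin{proposition}\label{prop:split}
If $\cC\subset\cR$, then $\WF_b'(\Lambda_\pm)=\cC\cap\cR^\pm$.
\end{proposition}

\begin{proof}
Let $q'\neq0$ be a covector outside $\cN^+$, and let
$f'=\phi'e^{i\zeta'z}f_0$ with $\|f_0\|\leq1$. We claim that
\begin{equation}\label{eq:wrong}
\|\Pi_+\chi\G f'\|=O(|\zeta'|^{-\infty})
\end{equation}
for $\phi'$ supported near $p'$ and $\zeta'$ in a cone about $\zeta(q')$.

Near any point $p_1$, use a product chart with $z^0=t$ and a frame independent
of $t$. In it, $\Pi_+$ multiplies the Fourier transform by $1_{\{\eta_0>0\}}$.
Because $\cC\subset\cR^+\cup\cR^-$, the closed cone
$\{(\eta,c\zeta(q')):\eta_0\geq0,\ c\geq0\}$ misses $\cC$ over $(p_1,p')$. By
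(W) and Plancherel's theorem, $\|\Pi_+\phi\chi\G f'\|=O(|\zeta'|^{-\infty})$
for $\phi$ supported near $p_1$. The sections $\chi\G f'$ are supported in a
fixed compact set, so a finite partition of unity gives \eqref{eq:wrong}.

By \eqref{eq:Lambda}, \eqref{eq:wrong} and the Cauchy--Schwarz inequality, no
pair $(q,q')$ or $(q',q)$ lies in $\WF_b'(\Lambda_+)$. The same argument
applies to $\Lambda_-$, so
\[
\WF_b'(\Lambda_\pm)\subset(\cN^\pm\cup0)\times(\cN^\pm\cup0).
\]
These two sets have no nonzero pair in common. Hence no singularities cancel
in $\Lambda_++\Lambda_-=\G$, and $\cC$ is the disjoint union of
$\WF_b'(\Lambda_+)$ and $\WF_b'(\Lambda_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complex conjugation reverses the sign of a wave front set. So
Propositions~\ref{prop:G} and~\ref{prop:split} give
\begin{equation}\label{eq:final}
\WF_b'(\omega^{(2)})=\big(\cC\cup(-\cC)\big)\cap\cR^+ .
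\end{equation}
This proves (i). It also proves (ii), since then $\cC=\cR$.

For (iii), let $Q'$ belong to any Hadamard state. By \eqref{eq:araki},
$\G\oplus\overline\G$ is the sum of $Q'(\G\oplus\overline\G)$ and of its
complex conjugate with the two blocks exchanged. These terms have the disjoint
wave front sets $\cR^+$ and $\cR^-$. Therefore
\begin{equation}\label{eq:nec}
\cC\cup(-\cC)=\cR ,
\end{equation}
and \eqref{eq:final} shows that $\omega$ is Hadamard.
\end{proof}

\begin{remark}
The state $\omega$ need not be pure, and purity is not part of the theorem. On
an ultrastatic spacetime, where $u(t)=e^{itH}u(0)$, one finds $Q_+=F(H)$ with
$F(\lambda)=\frac1{2\pi}\int_{-\lambda}^\infty|\widehat\chi|^2$. This is the
spectral projection $1_{\RR_+}(H)$ with its jump smoothed out.
\end{remark}

Lower-order terms entered only through \eqref{eq:green} and
Theorem~\ref{thm:cauchy}, and the latter holds for any zero-order term
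\cite{GiM}. Masses and external fields are therefore covered as well.

\begin{corollary}
Theorem~\ref{thm:main} holds for $\Dir+\mathcal V$, with {\rm(PS)} assumed for
that operator, whenever $\mathcal V$ is a smooth endomorphism of $\SM$ that is
skew-symmetric for $\fiber{\cdot}{\cdot}$.
\end{corollary}

\subsection{An example with branching rays}

We end with the example announced in Remark~\ref{rem:reading}. It is a variant
of Friedlander's model \cite{Fr} and plays no part in the proof above. We use
the theorem of Melrose and Sj\"ostrand (\cite{MS},
\cite[Theorem 24.5.3]{Ho}): if an extendible scalar distribution $v$ satisfies
$\Box_gv=0$ and $v|_{\bM}=0$, then $\WF_b(v)$ is a union of maximal narrow
rays.

\begin{example}\label{ex:pp}
On $\M=\{(x,r,s)\in\RR^3:x\geq0\}$ take
\[
g=dx^2-2\,dr\,ds+F(x)\,dr^2,\qquad F=\tanh .
\]
Its causal cones lie inside those of Minkowski half-space, so it is globally
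hyperbolic, with $t=r+s$. Use the frame $\partial_x$, $\ell=\partial_s$,
$\ell'=\partial_r+\frac12F\partial_s$. The spin connection is a multiple of
$dr\otimes\gamma(\ell)\gamma(\partial_x)$, and it drops out of $\Dir$ because
$\gamma(\ell)^2=0$. In a suitable eigenbasis of $\gamma(\partial_x)$, the Dirac
equation and one of the two MIT conditions read
\[
\partial_xu_1=\ell'u_2,\qquad\partial_xu_2=2\,\partial_su_1,\qquad
u_2|_{x=0}=0 .
\]
Hence $\Box_gu_2=0$, and $\WF_b(u_2)$ is a union of maximal narrow rays.

Let $q\in\WF_b(u_1)\setminus\WF_b(u_2)$. Then $\partial_xu_1$ and
$\partial_su_1$ are microlocally smooth at $q$, so $q$ is a multiple of $dr$.
By (R3), the only ray through a multiple of $dr$ is its orbit under
translation in $s$. The orbit of $q$ therefore misses $\WF_b(u_2)$. So
$\partial_su_1$ is microlocally smooth along it, and the whole orbit lies in
$\WF_b(u_1)$. Thus every point of $\WF_b(u)$ lies on a maximal narrow ray
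contained in $\WF_b(u)$. This is (PS) in its second reading, for narrow rays
and hence also for wide ones.

By Proposition~\ref{prop:G}, any two covectors related by $\cC\cup(-\cC)$ lie
on a narrow ray. Along a null geodesic with $\zeta_s\neq0$, Hamilton's
equations give $\ddot x=2F'\zeta_s^2>0$. So a narrow ray with $\zeta_s\neq0$
meets $\bM$ at most once. But the covector $ds$, carried along the null
geodesic $\{x=s=0\}$ of $\bM$, traces a wide ray. Hence \eqref{eq:nec} fails
for wide rays, and no state satisfies Definition~\ref{def:Had} for them.
Narrow rays do not branch here, so for them $\omega$ is a Hadamard state.
\end{example}

\end{document}
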